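\documentclass[reqno,oneside]{amsart}
\usepackage{mathtools,amssymb,esint,enumitem,hyperref}
\usepackage[textwidth=16cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Defects in Ericksen's model with unequal constants]{Dimension of the defect set in Ericksen's model of nematic liquid crystals with unequal elastic constants}
\author{Claude}
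\date{Autonomous unpublished manuscript}

\begin{abstract}
For minimizers of Ericksen's energy in three dimensions we address the open question whether the bounds on the defect set known in the one-constant case hold for general elastic constants. In general they do not: there are minimizers with an oriented director and a line defect, even if the stiffness $\kappa$ of the degree of orientation is arbitrarily large compared with all Frank constants. We identify the correct condition up to a universal factor. If the Frank energy has ellipticity constants $k_-\le k_+$, the defect set has dimension less than one as soon as $\kappa\ge10^4k_+^2/k_-$, while line defects can occur for $\kappa=(1-o(1))k_+^2/k_-$. We also prove that defects are isolated for nearly equal constants, and that for unoriented directors and large $\kappa$ the defect set has dimension at most $1+O(\kappa^{-1/2})$. The main tool is a power map similar to one from the theory of fractional Ginzburg--Landau vortices.
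\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal accommodates incompatible anchoring conditions by losing its orientational order on small sets, and both points and lines of this kind are seen in experiments. The dimension of the defects predicted by a variational model is therefore one of its most basic features. In the Oseen--Frank theory the state is a unit vector field $n$, the director. Hardt, Kinderlehrer and Lin \cite{HKL86,HKL88} proved that for all elastic constants the singular set of a minimizer has dimension less than one. To give line defects a finite energy, Ericksen \cite{Er} added a scalar variable $s$, the degree of orientation, which is allowed to vanish at the defects.

This paper concerns the defect set $\Sigma=\{s=0\}$ of local minimizers $u=(s,n)$, $s\ge0$, of Ericksen's energy
\begin{equation}\label{energy}
\mathcal E(u,\Omega)\coloneqq\int_\Omega X(u)+\psi(s)\di x,\qquad
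X(u)\coloneqq s^2W(n,\nabla n)+k_5|\nabla s|^2+k_6(n\cdot\nabla s)^2 .
\end{equation}
Here $\Omega\subset\R^3$, $\psi$ is a bulk potential, and
\[
W(n,\nabla n)\coloneqq k_1(\diver n)^2+k_2(n\cdot\curl n)^2+k_3|n\times\curl n|^2+(k_2+k_4)\big(\tr((\nabla n)^2)-(\diver n)^2\big)
\]
is the Frank density. The set $\Sigma$ is well understood in the one-constant case $X=\kappa|\nabla s|^2+s^2|\nabla n|^2$ with $\kappa>1$. (For smaller $\kappa$ it can be a surface \cite{AV,HL}.) Lin \cite{Lin89,Lin91} proved that $\dim\Sigma\le1$, and Hardt and Lin \cite{HL} proved that $\Sigma$ is discrete. They also introduced the unoriented model, in which the director takes values in $\RP^2$ and the bound $\dim\Sigma\le1$ is attained. In that model $\Sigma$ consists of points and of H\"older curves of locally finite length, by the work of Alper, Hardt and Lin \cite{AHL} and Alper \cite{Al}.

All these results depend on the monotonicity of Almgren's frequency, for which no substitute is known when the constants are unequal. Existence and regularity of minimizers in the general case are due to Lin and Poon \cite{LP}. Whether the dimension estimates of \cite{Lin89,Lin91,HL} are valid for general $k_1,\dots,k_6$ is stated as an open problem in \cite[Section 1.2]{Al}. We are not aware of later results on this question; the recent progress for unequal constants in \cite{DFWW} concerns the Oseen--Frank model.

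Let $k_-$ and $k_+$ be the best constants in $k_-|\nabla n|^2\le W\le k_+|\nabla n|^2$, and let $\kappa_-$ and $\kappa_+$ be the smaller and the larger of $k_5$ and $k_5+k_6$. We always assume $k_->0$ and $\kappa_->0$, and we set
\begin{equation}\label{parameters}
m\coloneqq\sqrt{\frac{\kappa_-}{k_-}},\qquad \Lambda\coloneqq\max\Big\{\frac{k_+}{k_-},\frac{\kappa_+}{\kappa_-}\Big\}.
\end{equation}
The known results concern $\Lambda=1$ and $m>1$. A rough comparison of energies indicates what to expect in general. Let $k_6=0$ and consider a unit cylinder on whose boundary $s=1$ and $n$ winds once around the equator. The director can avoid a singularity by turning towards the axis \cite{CK}, at a cost of at most $4\pi k_+$ per unit length. A line defect that uses only the cheapest mode of $W$ has the profile $s=r^{1/m}$ and costs $2\pi\sqrt{k_5k_-}$. This suggests that the counterpart of $\kappa>1$ is $m\gtrsim\Lambda$, that is $k_5\gtrsim k_+^2/k_-$, which can be far stronger than $k_5>k_+$.

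Theorem \ref{thm:main} confirms this. If $m\ge100\Lambda$, then $\log s$ and $n$ belong to $W^{1,p}_{\rm loc}$ for some $p>2$. Hence $\dim\Sigma<1$, so that Lin's estimate holds in the same strict form as in the Oseen--Frank theory. In the opposite direction, for every $\Lambda>4$ there are constants with $m=\Lambda-2$ and $k_5>k_+$ for which an oriented line defect is minimizing. Thus the estimate of Hardt and Lin is false for general constants. We show that it does hold in a neighborhood of every one-constant energy with $\kappa>1$. For the unoriented model with arbitrary $\Lambda$ and large $m$ we prove $\dim\Sigma\le1+C/m$. Three finer questions are not decided here: whether $\Sigma$ is discrete for $m\ge100\Lambda$, whose analog is open in the Oseen--Frank theory; whether $\dim\Sigma\le1$ in the remaining range of constants with $\kappa_->k_+$; and whether the term $C/m$ can be removed.

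The main difficulty is that, without a frequency formula, it is not even clear that $\Sigma$ has empty interior. We overcome it with a power map on the modulus, similar to the power map on the phase used for fractional vortices by Badal and Cicalese \cite{BC}, and earlier in the Euclidean setting in \cite{GMM,BCDP}. If $w$ is a planar field with vortices of degree $1/m$ and $w^m=s^mn$ with $|n|=1$, the chain rule of \cite{BC} gives
\[
m^2|\nabla w|^2=m^2|\nabla s|^2+s^2|\nabla n|^2 .
\]
The right-hand side is the one-constant density with $\kappa=m^2$. For directors in $\Sp^2$ the field $w$ does not exist, but its power $V=s^mn$ does, and in this variable the density becomes $|V|^{2/m-2}|\nabla V|^2$. Our competitors are obtained by adding a vector to $V$ and taking the $m$-th root. We average over the direction of this vector, as in the projection argument of \cite{HKL88}, and also over its length. After averaging, the layer in which the director is unwound carries only a fraction of order $\Lambda/m$ of the energy that is removed. The result is a Hardy inequality for $\nabla\log s$ and $\nabla n$, which plays the role of Moser's logarithmic estimate.

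For nearly equal constants and for unoriented directors we first prove, by compactness, a Harnack inequality with a small error, and then remove the error by an absorption argument. In the first case the limiting Harnack inequality comes from a second variation in the variable $s^\kappa n$. The isolation of defects is then the analog of a result for the Oseen--Frank energy \cite{AL}, and we derive it with the help of Simon's gradient inequality \cite{Si83}. In the second case we lift the director with a jump and insert half-vortices with profile $r^{1/m}$. These cost $O(m)$, whereas changes of $s$ cost $O(m^2)$. The corresponding interpolation lemma follows the scheme of Luckhaus \cite{Lu}, which was adapted to line defects in \cite{Ca}, and is proved in Appendix \ref{app}.

\section{Preliminaries}

\subsection{Admissible fields and minimizers}

Throughout, $\Omega\subset\R^3$ is open and connected, $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $\dim$ is the Hausdorff dimension. The standard basis of $\R^3$ is $\mathbf e_1,\mathbf e_2,\mathbf e_3$. We assume $\psi\in C^2([0,1))$ and $\psi(0)=\psi'(0)=0$.

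For a unit vector field $n$ let $S=\diver n$, $T=n\cdot\curl n$ and $\mathbf b=(\nabla n)n$. Let $D$ be the symmetric traceless part of the restriction of $\nabla n$ to the plane $n^\perp$. Then
\begin{equation}\label{modes}
|\nabla n|^2=\tfrac12S^2+\tfrac12T^2+|\mathbf b|^2+|D|^2,\qquad
(\diver n)^2-\tr((\nabla n)^2)=\tfrac12S^2+\tfrac12T^2-|D|^2,
\end{equation}
and therefore
\begin{equation}\label{Wmodes}
W=\tfrac12(2k_1-k_2-k_4)S^2+\tfrac12(k_2-k_4)T^2+k_3|\mathbf b|^2+(k_2+k_4)|D|^2 .
\end{equation}
Thus $k_-$ and $k_+$ are the smallest and the largest of $2k_1-k_2-k_4$, $k_2-k_4$, $k_3$ and $k_2+k_4$.

\begin{definition}[Admissible fields]
A pair $u=(s,n)$ with $s\ge0$ and $|n|=1$ is an \emph{oriented field} if $U\coloneqq sn\in H^1_{\rm loc}$, and an \emph{unoriented field} if $Q\coloneqq s\,n\otimes n\in H^1_{\rm loc}$. We identify $u$ with $U$ or $Q$, respectively. On $\{s>0\}$ the gradient of $n$ is determined by the product rule, up to a common sign of $(n,\nabla n)$ in the unoriented case. There we define $X(u)$ by \eqref{energy} and set
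\[
e_m(u)\coloneqq m^2|\nabla s|^2+s^2|\nabla n|^2,\qquad P^2\coloneqq s^{-2}e_m(u).
\]
On $\{s=0\}$ we set $X(u)=e_m(u)=0$.
\end{definition}

\begin{definition}[Minimizers and defects]
An oriented (unoriented) field $u$ is a \emph{minimizer} if $\bar s\coloneqq\esssup s<1$ and $\mathcal E(u,O)\le\mathcal E(u',O)$ for every open $O\Subset\Omega$ and every oriented (unoriented) field $u'$ with $\esssup s'<1$ and $u'=u$ outside $O$. It is \emph{nontrivial} if $\bar s>0$. We write
\[
M(x,r)\coloneqq\esssup_{B_r(x)}s,\qquad a(x,r)\coloneqq\Big(\fint_{B_r(x)}s^2\Big)^{1/2},\qquad
\Sigma=\Sigma(u)\coloneqq\Big\{x\in\Omega:\liminf_{r\to0}a(x,r)=0\Big\}.
\]
\end{definition}

For continuous $s$ the set $\Sigma$ is its zero set; we will not need to know that $s$ is continuous. For a Dirichlet problem the condition $\bar s<1$ follows by truncation if $\psi$ is increasing near $1$ and the boundary values of $s$ stay away from $1$. We fix $L\ge0$ such that
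\[
|\psi(t)|+|t\psi'(t)|\le k_-Lt^2\qquad\text{for }0\le t\le\bar s .
\]
Except in Subsection \ref{sec:example}, we assume in all proofs that $m\ge1$ and, after dividing the energy by $k_-$, that $k_-=1$. Then
\begin{equation}\label{squeeze}
e_m(u)\le X(u)\le\Lambda e_m(u).
\end{equation}
For oriented fields we also have $e_m(u)=|\nabla U|^2+(m^2-1)|\nabla s|^2$, so that $|\nabla U|^2\le e_m(u)\le m^2|\nabla U|^2$.

\begin{lemma}[Basic properties of minimizers]\label{lem:basic}
Let $u$ be a minimizer. If $u'$ is a field of the same type that agrees with $u$ outside a measurable set $G\Subset\Omega$, then
\begin{equation}\label{quasi}
\int_Ge_m(u)\le\Lambda\int_Ge_m(u')+L\int_G(s^2+s'^2).
\end{equation}
With $A\coloneqq k_5I+k_6\,n\otimes n$ we have, in the sense of distributions,
\begin{equation}\label{equation}
\diver(A\nabla s^2)=2X(u)+s\psi'(s).
\end{equation}
If $B_{2r}(x)\Subset\Omega$ and $Lr^2\le1$, then
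\begin{equation}\label{local}
M(x,r)\le Ca(x,2r),\qquad \int_{B_r(x)}e_m(u)\le Cm^2r\,M(x,2r)^2,
\end{equation}
where $C$ depends only on an upper bound for $\Lambda$.
\end{lemma}

\begin{proof}
For \eqref{quasi} compare $u$ with $(\min\{s',\bar s\},n')$ and use \eqref{squeeze}; the truncation does not increase $e_m$. The variations $((1+t\zeta)s,n)$ with $\zeta\in C_c^\infty(\Omega)$ give \eqref{equation}. The eigenvalues of $m^{-2}A$ lie in $[1,\Lambda]$ and $\diver(m^{-2}A\nabla s^2)\ge-Ls^2$. The first inequality in \eqref{local} is therefore the local maximum principle of De Giorgi and Moser. Testing \eqref{equation} with $\zeta^2$ and using $A\nabla s\cdot\nabla s\le X(u)$ gives $\int\zeta^2X(u)\le\int s^2(4A\nabla\zeta\cdot\nabla\zeta+L\zeta^2)$, which implies the second.
\end{proof}

We call a pair $(x,r)$ \emph{small} if $B_{16r}(x)\Subset\Omega$ and $16Lr^2\le1$. If moreover $M(x,8r)>0$, we define the \emph{rescaling}
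\[
u_{x,r}(y)\coloneqq\Big(\frac{s(x+ry)}{M(x,8r)},\,n(x+ry)\Big),\qquad y\in B_8 .
\]
Its degree of orientation is at most $1$, and it satisfies the conclusions of Lemma \ref{lem:basic} with $Lr^2$ in place of $L$. In particular $\int_{B_4}e_m(u_{x,r})\le Cm^2$. By minimality,
\begin{equation}\label{almost}
\int_{B_4}X(u_{x,r})\le\int_{B_4}X(u')+2|B_4|
\end{equation}
for every field $u'$ with $s'\le1$ that agrees with $u_{x,r}$ outside a compact subset of $B_4$.

An oriented field that minimizes $\int e_m$ under compactly supported perturbations will be called a \emph{one-constant minimizer}. The following known facts are used only in Subsection \ref{sec:near}. They involve the frequency
\[
N(x,r)\coloneqq\frac{r\int_{B_r(x)}e_m(u)}{m^2\int_{\partial B_r(x)}s^2}.
\]

\begin{theorem}[Lin \cite{Lin89,Lin91}, Hardt--Lin \cite{HL}]\label{thm:known}
Let $m>1$ and let $U\not\equiv0$ be a one-constant minimizer in a ball. Then $U$ is continuous, its zero set is discrete, and it is real analytic away from its zeros. The function $r\mapsto N(x,r)$ is nondecreasing. If it equals a constant $\beta$ on an interval, then $U$ is homogeneous of degree $\beta$ about $x$ on the corresponding annulus.
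\end{theorem}

By analyticity, in the last case $U$ is homogeneous in the whole ball.

\subsection{The power map}

For real $m\ge1$ the power map sends $U\in\R^3$ to $|U|^{m-1}U$. Expressions of the form $|V|^{2/m-2}|\nabla V|^2$ are understood to vanish on $\{V=0\}$.

\begin{proposition}[Energy after taking powers]\label{prop:power}
If $u$ is a bounded oriented field, then $V\coloneqq s^mn\in H^1_{\rm loc}$ and
\begin{equation}\label{power}
e_m(u)=|V|^{2/m-2}|\nabla V|^2 .
\end{equation}
Conversely, let $V\in H^1_{\rm loc}(\Omega;\R^3)$ be bounded and let the right-hand side of \eqref{power} be locally integrable. Then $|V|^{1/m-1}V$ is an oriented field, and it satisfies \eqref{power}.
\end{proposition}

\begin{proof}
The power map is locally Lipschitz. On $\{s>0\}$ we have $\nabla V=ms^{m-1}n\otimes\nabla s+s^m\nabla n$, and the two terms are orthogonal. This gives \eqref{power}. For the converse, the maps $U_\delta\coloneqq\max\{|V|,\delta\}^{1/m-1}V$ converge uniformly to $|V|^{1/m-1}V$ as $\delta\to0$. They satisfy $|\nabla U_\delta|^2\le|V|^{2/m-2}|\nabla V|^2$ a.e., so the limit is in $H^1_{\rm loc}$.
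\end{proof}

\subsection{Harnack inequalities with an error}

The next lemma, a variant of a standard absorption argument, applies to any bounded function $s\ge0$.

\begin{lemma}[Doubling]\label{lem:doubling}
For every $C_1\ge1$ there are $\eta_0>0$ and $C_2\ge1$ with the following property. Suppose that $\eta\le\eta_0$ and
\begin{equation}\label{harnack}
M(x,r)\le C_1M(y,r/4)+\eta M(x,8r)
\end{equation}
whenever $B_{16r}(x)\subset B_R(x_0)$ and $|y-x|\le r$. Then $M(x_0,R/2)\le C_2M(x_0,R/64)$.
\end{lemma}

\begin{proof}
Choose $q>0$ with $C_1(16/17)^q\le\frac14$ and let $\eta_0\coloneqq2^{-q-2}$. Put $d(x)\coloneqq R-|x-x_0|$ and
\[
\Phi\coloneqq\sup_{x\in B_R(x_0)}d(x)^qM(x,d(x)/16)<\infty .
\]
Fix $x$ and let $r=d(x)/16$. Since $d\ge d(x)/2$ on $B_{8r}(x)$, we have $d(x)^qM(x,8r)\le2^q\Phi$. If $|x-x_0|\ge r$, let $y$ be the point at distance $r$ from $x$ on the segment from $x$ to $x_0$. Then $d(y)=\frac{17}{16}d(x)$, so $d(x)^qM(y,r/4)\le(16/17)^q\Phi$. If $|x-x_0|<r$, let $y=x_0$. In both cases \eqref{harnack} gives
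\[
d(x)^qM(x,r)\le\tfrac12\Phi+C_1R^qM(x_0,R/64).
\]
Hence $\Phi\le2C_1R^qM(x_0,R/64)$, and $M(x_0,R/2)\le(2/R)^q\Phi$ concludes the proof.
\end{proof}

\begin{remark}\label{rem:doubling}
Let $u$ be a nontrivial minimizer for which \eqref{harnack} holds, with $\eta\le\eta_0$, for all small pairs with $r\le r_0$. For these pairs Lemma \ref{lem:doubling} and \eqref{local} give
\begin{equation}\label{doubling}
0<M(x,8r)\le C_2M(x,r/4)\le Ca(x,r).
\end{equation}
To see the strict inequality, note that by the second inequality the set of points near which $s$ vanishes identically is closed in $\Omega$. It is also open, and hence empty.
\end{remark}

\section{Statement of the main result}

Recall the numbers $m$ and $\Lambda$ from \eqref{parameters}. We use cylindrical coordinates $(\varrho,\vartheta,x_3)$, with unit vectors $\mathbf e_\varrho$ and $\mathbf e_\vartheta$.

\begin{theorem}[Dimension of the defect set]\label{thm:main}
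The following statements hold for the energy \eqref{energy}.
\begin{enumerate}[label=(\roman*)]
\item \textup{Absence of line defects:} Let $m\ge100\Lambda$ and let $u$ be a nontrivial oriented minimizer. Then $s>0$ a.e., and $\log s$ and $n$ belong to $W^{1,p}_{\rm loc}(\Omega)$ for some $p=p(m,\Lambda)\in(2,3)$. Every $F\in H^1(\Omega)$ with compact support satisfies
\begin{equation}\label{hardy}
\int_\Omega\big(m^2|\nabla\log s|^2+|\nabla n|^2\big)F^2\le6400\,\Lambda^2m^2\int_\Omega|\nabla F|^2+LF^2 .
\end{equation}
Moreover, $\dim\Sigma\le3-p<1$.

\item \textup{A minimizing line defect:} Let $\psi=0$, $c\coloneqq\sqrt{k_3k_5}$, and assume
\begin{equation}\label{conditions}
k_2-k_4\ge c,\qquad 2k_1-k_2-k_4\ge c+\frac{2c^2}{k_5+k_6}.
\end{equation}
Then $s=\varrho^{\sqrt{k_3/k_5}}$, $n=\mathbf e_\vartheta$ is an oriented minimizer in $\{\varrho<\frac12\}$. Its defect set is the $x_3$-axis.

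\item \textup{Nearly equal constants:} For every $m_*>1$ there is $\eps>0$ such that, if $|m-m_*|\le\eps$ and $\Lambda\le1+\eps$, the defect set of a nontrivial oriented minimizer has no accumulation point in $\Omega$.

\item \textup{Unoriented directors:} For every $\Lambda_0\ge1$ there are $m_0$ and $C_0$ such that, if $\Lambda\le\Lambda_0$ and $m\ge m_0$, every nontrivial unoriented minimizer satisfies
\begin{equation}\label{order}
\liminf_{r\to0}r^{-C_0/m}a(x,r)>0\quad\text{for all }x\in\Omega,\qquad\qquad\dim\Sigma\le1+\frac{2C_0}{m}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
For $k_6=0$ the hypothesis of (i) reads $k_5\ge10^4k_+^2/k_-$. Given $K>4$, the constants
\[
k_1=k_2=K,\qquad k_3=1,\qquad k_4=k_6=0,\qquad k_5=(K-2)^2
\]
satisfy \eqref{conditions}. They have $k_-=1$, $k_+=\Lambda=K$ and $m=\Lambda-2$. Hence the factor $100$ in (i) cannot be replaced by any number less than $1$. Note that $k_5/k_+\to\infty$ as $K\to\infty$. In (iv) the vanishing order $O(1/m)$ is optimal, because the unoriented one-constant model has minimizers with $s=\varrho^{1/(2m)}$ \cite{HL,AHL}.
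\end{remark}

\begin{remark}
The proof of (i) uses minimality only through \eqref{quasi}. It therefore applies to every density that lies between $e_m$ and $\Lambda e_m$, including densities with terms that couple $\nabla s$ and $\nabla n$.
\end{remark}

\section{Proof of the main result}

\subsection{Absence of line defects}

In this subsection $m\ge100\Lambda$ and $u$ is a nontrivial oriented minimizer. For $\rho>1$ and $|n|=1$ let
\[
g(\rho)\coloneqq\fint_{\Sp^2}\frac{\mathrm d\xi}{|n+(\rho-1)\xi|^2}=\frac1{2(\rho-1)}\log\frac{\rho}{|\rho-2|}.
\]
Since $\int_0^1t^{-1}\operatorname{artanh}t\di t=\pi^2/8$ and $\operatorname{artanh}t\le t/(1-t^2)$, we have
\begin{equation}\label{gbounds}
\int_1^\infty g(\rho)\di\rho=\frac{\pi^2}4<\frac52,\qquad\quad \rho^2g(\rho)\le\frac{\rho}{\rho-2}\le3\quad\text{for }\rho\ge3 .
\end{equation}

\begin{lemma}[Averaged comparison]\label{lem:average}
Let $2<b\le\frac52$ and let $\varphi\in H^1(\Omega)$ be bounded, nonnegative and compactly supported. Set $w\coloneqq\varphi/\max\{\varphi,s\}$ on $\{\varphi>0\}$ and $w\coloneqq0$ elsewhere. Then
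\begin{equation}\label{average}
\int_\Omega w^b\,e_m(u)\le\frac1{b-2}\int_\Omega w^{b-2}\big(40\Lambda m^2|\nabla\varphi|^2+10L\varphi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1 (The competitors):}
Let $V=s^mn$. For $t\ge1$ and $\xi\in\Sp^2$ define
\[
V_{t,\xi}\coloneqq V+\big((t\varphi)^m-s^m\big)_+\,\xi,\qquad f_{t,\xi}\coloneqq|V_{t,\xi}|^{2/m-2}|\nabla V_{t,\xi}|^2 .
\]
The map $V_{t,\xi}$ is bounded, lies in $H^1_{\rm loc}$, and equals $V$ outside $G_t\coloneqq\{t\varphi>s\}$. On $G_t$ we have $|V_{t,\xi}|\le(t\varphi)^m$. Proposition \ref{prop:power} and \eqref{quasi} give
\begin{equation}\label{compare}
\int_{G_t}e_m(u)\le\int_{G_t}\Lambda f_{t,\xi}+2Lt^2\varphi^2 ,
\end{equation}
the inequality being trivial when the right-hand side is infinite.

\textit{Step 2 (Average over $\xi$):}
On $G_t\cap\{s>0\}$ put $\rho\coloneqq(t\varphi/s)^m>1$. There $V_{t,\xi}=s^m(n+(\rho-1)\xi)$. Since $|\nabla s^m|\le|\nabla V|=s^mP$,
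\[
|\nabla V_{t,\xi}|\le s^m\Big(2P+m\rho\frac{|\nabla\varphi|}{\varphi}\Big).
\]
Using $|V_{t,\xi}|^{2/m}\le t^2\varphi^2=s^2\rho^{2/m}$ we obtain
\begin{equation}\label{pointwise}
\fint_{\Sp^2}f_{t,\xi}\di\xi\le8\rho^{2/m}g(\rho)\,e_m(u)+2m^2t^2\rho^2g(\rho)|\nabla\varphi|^2 .
\end{equation}
Almost everywhere on $G_t\cap\{s=0\}$ we have $f_{t,\xi}=m^2t^2|\nabla\varphi|^2$.

\textit{Step 3 (Average over $t$):}
We integrate over $t>1$ with the measure $t^{-1-b}\di t$. A point with $\varphi>0$ lies in $G_t$, $t>1$, exactly when $t>1/w$. At a point with $s>0$ we have $\mathrm dt/t=\mathrm d\rho/(m\rho)$. By \eqref{gbounds} and $\rho^{2/m-1}\le1$,
\begin{align*}
\int_{1/w}^\infty\rho^{2/m}g(\rho)\,t^{-1-b}\di t&\le\frac{w^b}m\int_1^\infty g(\rho)\di\rho\le\frac{5w^b}{2m},\\
\int_{1/w}^\infty\rho^2g(\rho)\,t^{1-b}\di t&\le\frac{3w^{b-2}}{b-2}+\frac{w^{b-2}}m\int_1^3\rho g(\rho)\di\rho\le\frac{4w^{b-2}}{b-2}.
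\end{align*}
Points with $s=0$ contribute $m^2w^{b-2}|\nabla\varphi|^2/(b-2)$. From \eqref{compare}, \eqref{pointwise} and Tonelli's theorem we get
\[
\frac1b\int w^be_m(u)\le\frac{20\Lambda}m\int w^be_m(u)+\frac1{b-2}\int w^{b-2}\big(8\Lambda m^2|\nabla\varphi|^2+2L\varphi^2\big).
\]
The left-hand side is finite because $w\le1$ has compact support. Since $\frac1b-\frac{20\Lambda}m\ge\frac25-\frac15=\frac15$, this proves \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
\textit{Step 1 (Choice of $\varphi$):}
Let $q\coloneqq1/(80\Lambda)$ and $b\coloneqq2/(1-q)$, so that $2q\le b-2\le\frac12$. Let $F$ be the square of a compactly supported Lipschitz function, with $F\le1$. Then $F^{1-q}$ is Lipschitz. For $\delta\in(0,1)$ we apply Lemma \ref{lem:average} to
\[
\varphi\coloneqq(\delta F)^{1-q}\max\{s,\delta\}^q .
\]
On $\{s\le\delta\}$ we have $\varphi=\delta F^{1-q}$. On $\{s>\delta\}$ we have $w=\varphi/s=(\delta F/s)^{1-q}$, and therefore
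\[
w^be_m(u)=\delta^2F^2P^2,\qquad w^{b-2}\varphi^2=\delta^2F^2,\qquad m^2w^{b-2}|\nabla\varphi|^2\le2\delta^2\big(m^2|\nabla F|^2+q^2F^2P^2\big).
\]
Dividing \eqref{average} by $\delta^2$ gives
\[
\int_{\{s>\delta\}}F^2P^2\le40\Lambda q\int_{\{s>\delta\}}F^2P^2+\frac1q\int\big(40\Lambda m^2|\nabla F|^2+5LF^2\big)+C_F\big|\{s\le\delta\}\cap\spt F\big|,
\]
where $C_F$ does not depend on $\delta$. The left-hand side is finite and $40\Lambda q=\frac12$. Hence
\begin{equation}\label{truncated}
\int_{\{s>\delta\}}F^2P^2\le6400\,\Lambda^2m^2\int\big(|\nabla F|^2+LF^2\big)+2C_F\big|\{s\le\delta\}\cap\spt F\big| .
\end{equation}

\textit{Step 2 (The Hardy inequality):}
By \eqref{truncated} the gradients of the functions $\log\max\{s,\delta\}$ are bounded in $L^2_{\rm loc}$, uniformly in $\delta$. As $u$ is nontrivial, these functions are uniformly bounded on a fixed set of positive measure. By Poincar\'e's inequality and the connectedness of $\Omega$ they are bounded in $H^1_{\rm loc}(\Omega)$. It follows that $s>0$ a.e., $\log s\in H^1_{\rm loc}$ and $P\in L^2_{\rm loc}$. The maps $U/\max\{s,\delta\}$ converge to $n$ and their gradients are bounded by $P$, so $n\in H^1_{\rm loc}$.

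Letting $\delta\to0$ in \eqref{truncated} proves \eqref{hardy} for the functions $F$ of Step 1. For $F\in C_c^\infty(\Omega)$ with $|F|\le1$, apply this to $F^2/(|F|+\tau)$, whose gradient is bounded by $|\nabla F|$, and let $\tau\to0$. The general case follows by homogeneity, density and Fatou's lemma.

\textit{Step 3 (Negative powers of $s$):}
By \eqref{hardy}, $\int_{B_r(x)}|\nabla\log s|^2\le C\Lambda^2r$ for all small pairs $(x,r)$. The John--Nirenberg inequality gives $\sigma=\sigma(\Lambda)\in(0,\frac1{160\Lambda}]$ such that $s^{-2\sigma}\in L^1_{\rm loc}$. Insert $F=\zeta\max\{s,\delta\}^{-\sigma}$ with $\zeta\in C_c^\infty(\Omega)$ in \eqref{hardy}. We have
\[
m^2|\nabla F|^2\le2\sigma^2F^2P^2+2m^2s^{-2\sigma}|\nabla\zeta|^2,\qquad 12800\,\Lambda^2\sigma^2\le\tfrac12 .
\]
Absorbing the first term and letting $\delta\to0$, we find $s^{-2\sigma}P^2\in L^1_{\rm loc}$. In particular $s^{-2-2\sigma}|\nabla U|^2\in L^1_{\rm loc}$.

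\textit{Step 4 (Higher integrability):}
By \eqref{quasi}, applied after truncating the competitor at $s'=1$, the map $U$ is a quasi-minimizer of $\int(|\nabla U|^2+L)$ with constant $\Lambda m^2$. The gradient of such a map is in $L^{2+\gamma}_{\rm loc}$ for some $\gamma\in(0,1)$ depending only on this constant \cite[Chapter 6]{Gi}. Let $\tau\coloneqq2\sigma/(2+2\sigma+\gamma)$ and $p\coloneqq2+\gamma\tau=(2+2\sigma)(1-\tau)$. Then
\[
\big(|\nabla\log s|^2+|\nabla n|^2\big)^{p/2}=\frac{|\nabla U|^p}{s^p}=\Big(\frac{|\nabla U|^2}{s^{2+2\sigma}}\Big)^{1-\tau}\big(|\nabla U|^{2+\gamma}\big)^\tau ,
\]
which is locally integrable by H\"older's inequality.

The averages of a $W^{1,p}_{\rm loc}$ function over $B_r(x)$ have a finite limit as $r\to0$ for all $x$ outside a set of dimension at most $3-p$ \cite[Sections 4.7, 4.8]{EG}. By Jensen's inequality $a(x,r)\ge\exp\fint_{B_r(x)}\log s$. Thus $\Sigma$ is contained in the exceptional set of $\log s$.
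\end{proof}

\subsection{A minimizing line defect}\label{sec:example}

We use the null Lagrangian $\mathcal N(U)\coloneqq(\diver U)^2-\tr((\nabla U)^2)$, with which Lin \cite{Lin87} proved the minimality of $x/|x|$. It is a sum of $2\times2$ minors of $\nabla U$. Its integral is therefore unchanged by compactly supported $H^1$ perturbations of $U$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $u$ be any oriented field. Write $\partial_ns\coloneqq n\cdot\nabla s$ and $\nabla^\perp s\coloneqq\nabla s-(\partial_ns)n$. From $\nabla U=s\nabla n+n\otimes\nabla s$, \eqref{modes} and $\mathbf b\perp n$ we get, on $\{s>0\}$,
\[
\mathcal N(U)=s^2\big(\tfrac12S^2+\tfrac12T^2-|D|^2\big)+2sS\,\partial_ns-2s\,\mathbf b\cdot\nabla^\perp s .
\]
Together with \eqref{Wmodes} this yields
\begin{align*}
X(u)-c\,\mathcal N(U)={}&\big|\sqrt{k_5}\,\nabla^\perp s+\sqrt{k_3}\,s\,\mathbf b\big|^2+(k_5+k_6)\Big(\partial_ns-\frac{c\,sS}{k_5+k_6}\Big)^2+(k_2+k_4+c)s^2|D|^2\\
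&+\frac12\Big(2k_1-k_2-k_4-c-\frac{2c^2}{k_5+k_6}\Big)s^2S^2+\frac12(k_2-k_4-c)s^2T^2 .
\end{align*}
By \eqref{conditions} every term on the right is nonnegative. On $\{s=0\}$ both $X(u)$ and $\mathcal N(U)$ vanish a.e. Hence $X(u)\ge c\,\mathcal N(U)$ a.e.

The field in the statement belongs to $H^1_{\rm loc}$, since $|\nabla U|\le C\varrho^{\sqrt{k_3/k_5}-1}$. It satisfies
\[
S=T=0,\qquad D=0,\qquad\mathbf b=-\frac{\mathbf e_\varrho}\varrho,\qquad\partial_ns=0,\qquad\nabla^\perp s=\sqrt{\frac{k_3}{k_5}}\,\frac s\varrho\,\mathbf e_\varrho .
\]
Thus $X(u)=c\,\mathcal N(U)$ for this field. If $u'=u$ outside $O\Subset\Omega$, then $\int_OX(u')\ge c\int_O\mathcal N(U')=c\int_O\mathcal N(U)=\int_OX(u)$.
\end{proof}

\subsection{Nearly equal constants}\label{sec:near}

Fix $m_*>1$ and let $\kappa\coloneqq m_*^2$. In this subsection all fields are oriented, one-constant minimizers refer to $e_{m_*}$, and constants may depend on $m_*$.

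\begin{lemma}[Harnack inequality in the one-constant case]\label{lem:oneharnack}
There are $C$ and $N_*$ such that every bounded one-constant minimizer $U\not\equiv0$ in $B_3$ satisfies $M(0,2)\le CM(y,\frac14)$ for $|y|\le1$, and $N(0,1)\le N_*$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(B_3\setminus\Sigma)$ and $\lambda\coloneqq\log s$. We add $t\phi s^\kappa\mathbf e_i$ to $s^\kappa n$ and take the $\kappa$-th root. With $\rho\coloneqq|n+t\phi\mathbf e_i|$, the resulting field is $(s\rho^{1/\kappa},(n+t\phi\mathbf e_i)/\rho)$. Its energy density is
\[
s^2\rho^{2/\kappa}\Big(\kappa|\nabla\lambda|^2+2\nabla\lambda\cdot\nabla\log\rho+\big(\tfrac1\kappa-1\big)|\nabla\log\rho|^2+\rho^{-2}|\nabla(n+t\phi\mathbf e_i)|^2\Big),
\]
and $\log\rho=t\phi n_i+t^2\phi^2(\frac12-n_i^2)+O(t^3)$. The sum over $i=1,2,3$ of the coefficients of $t^2$ equals
\[
\frac{\kappa+2}{\kappa^2}\Big(\phi^2e_{m_*}(u)+2\kappa s\phi\,\nabla s\cdot\nabla\phi\Big)+\frac{2\kappa+1}\kappa s^2|\nabla\phi|^2-\frac3\kappa s^2\phi^2|\nabla n|^2 .
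\]
The first term has integral zero, because $\kappa\Delta s^2=2e_{m_*}(u)$. Minimality therefore gives
\[
3\int s^2\phi^2|\nabla n|^2\le(2\kappa+1)\int s^2|\nabla\phi|^2 .
\]
Let $F\coloneqq s\phi$. Since $\kappa\Delta s=s|\nabla n|^2$ away from $\Sigma$, an integration by parts shows that $\int s^2|\nabla\phi|^2=\int|\nabla F|^2+\frac1\kappa\int F^2|\nabla n|^2$. Hence
\[
(\kappa-1)\int F^2|\nabla n|^2\le\kappa(2\kappa+1)\int|\nabla F|^2 .
\]
As $F\nabla\lambda=\nabla F-s\nabla\phi$, we conclude that $\int F^2|\nabla\lambda|^2\le C\int|\nabla F|^2$.

The set $\Sigma$ is discrete, so it has zero capacity. The last inequality thus holds for all $F\in C_c^\infty(B_3)$, and $\lambda\in H^1_{\rm loc}(B_3)$. It bounds the BMO seminorm of $\lambda$ on $B_{5/2}$. By the John--Nirenberg inequality there is $\tau=\tau(m_*)>0$ with $\int_{B_{5/2}}s^\tau\int_{B_{5/2}}s^{-\tau}\le C$. Since $s^2$ is subharmonic,
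\[
M(0,2)^\tau\le C\int_{B_{5/2}}s^\tau\le C\Big(\int_{B_{1/4}(y)}s^{-\tau}\Big)^{-1}\le CM(y,\tfrac14)^\tau .
\]
Finally, \eqref{local} and subharmonicity give $\int_{B_1}e_{m_*}(u)\le CM(0,2)^2\le CM(0,\frac14)^2\le C\int_{\partial B_1}s^2$.
\end{proof}

An \emph{approximating sequence} is a sequence $(u_j)$ of rescalings of minimizers, at radii $r_j$, whose parameters satisfy $m_j\to m_*$, $\Lambda_j\to1$ and $L_jr_j^2\to0$.

\begin{lemma}[Compactness]\label{lem:compact}
Every approximating sequence has a subsequence that converges in $H^1(B_3)$ to a one-constant minimizer $u$. If $x\in B_3$ and $s(x)>0$, then in some neighborhood of $x$ the $U_j$ are uniformly H\"older continuous and $\Sigma(u_j)$ is empty, for all large $j$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Convergence):}
Along a subsequence $U_j\rightharpoonup U$ in $H^1(B_4)$ and $|\nabla U_j|^2\di x$ converges to a measure $\mu$. Let $U'=U$ outside a compact subset of $B_4$. Choose $R\in(3,4)$ such that $B_R$ contains this set and $\mu(\partial B_R)=0$. Let $\zeta$ be a cut-off function between $B_R$ and $B_{R+h}$. We apply \eqref{quasi} to $\zeta U'+(1-\zeta)U_j$ and let first $j\to\infty$ and then $h\to0$. The energy in the shell tends to zero, and we obtain
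\[
\limsup_{j\to\infty}\int_{B_R}|\nabla U_j|^2+(m_j^2-1)|\nabla s_j|^2\le\int_{B_R}e_{m_*}(u').
\]
Both terms on the left are weakly lower semicontinuous. Hence $u$ is a one-constant minimizer, and the choice $U'=U$ gives strong convergence in $H^1(B_R)$.

\textit{Step 2 (Decay away from zero):}
For a field with $s\le1$ let $\bar U_r$ be the mean of $U$ on $B_r(y)$ and $\mathcal D(r)\coloneqq r^{-1}\int_{B_r(y)}|\nabla U|^2$. We claim that there are $\theta\in(0,\frac14)$ and $\eps_0>0$ such that $\mathcal D(\theta r)\le\frac14\mathcal D(r)$ whenever \eqref{quasi} holds and
\[
|m-m_*|+\Lambda-1\le\eps_0,\qquad\mathcal D(r)\le\eps_0|\bar U_r|^2,\qquad Lr^2\le\eps_0\mathcal D(r).
\]
Otherwise there is a sequence of counterexamples on $B_1$ with $\eps_0\to0$. Write $\bar U_j$ and $\mathcal D_j$ for their means and energies. We may assume that $\bar U_j/|\bar U_j|\to n_0$ and $Z_j\coloneqq(U_j-\bar U_j)/\sqrt{\mathcal D_j}\rightharpoonup Z$. If $(Z_j')$ is bounded in $L^2$, the directors of $\bar U_j+\sqrt{\mathcal D_j}Z_j'$ converge to $n_0$ in measure. The comparison of Step 1, divided by $\mathcal D_j$, therefore shows that $Z$ minimizes $\int|\nabla Z|^2+(\kappa-1)|\nabla(n_0\cdot Z)|^2$ and that $Z_j\to Z$ in $H^1_{\rm loc}$. So $Z$ is harmonic and $\theta^{-1}\int_{B_\theta}|\nabla Z|^2\le C\theta^2$. This is a contradiction if $C\theta^2<\frac14$.

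\textit{Step 3 (Iteration):}
By Step 2, $\mathcal D(r)\le\eps_0|\bar U_r|^2$ implies $\mathcal D(\theta r)\le\frac14\mathcal D(r)+Lr^2/(\theta\eps_0)$. Also $|\bar U_{\theta r}-\bar U_r|\le C\mathcal D(r)^{1/2}$. Suppose that $\mathcal D(r)+Lr^2\le\eps_1|\bar U_r|^2$ with $\eps_1$ small enough. By induction, $\mathcal D(\theta^kr)\le C2^{-k}\eps_1|\bar U_r|^2$ and $|\bar U_{\theta^kr}|\ge\frac12|\bar U_r|$ for all $k$. If $s(x)>0$, then $U$ is smooth near $x$. By Step 1, the smallness condition then holds for $u_j$ with a fixed $r$, for all $y$ near $x$ and all large $j$. The lower bound on the means gives $y\notin\Sigma(u_j)$, and Morrey's lemma gives the H\"older bound.
\end{proof}

\begin{lemma}[Finitely many degrees]\label{lem:finite}
The set $\mathcal F$ of degrees of nonzero homogeneous one-constant minimizers in $\R^3$ is finite.
\end{lemma}

\begin{proof}
Such a minimizer has no zeros on $\Sp^2$, because its zero set is discrete. If its degree is $\beta$, then $\beta\le N_*$ by Lemma \ref{lem:oneharnack}. The restriction $\omega=(\lambda,n)$ of $(\log s,n)$ to $\Sp^2$ is a critical point of
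\[
J_\beta(\lambda,n)\coloneqq\int_{\Sp^2}e^{2\lambda}\big(\kappa|\nabla\lambda|^2+|\nabla n|^2-\kappa\beta(\beta+1)\big).
\]
Adding constants to $\lambda$ shows that $J_\beta(\omega)=0$.

Suppose that there are homogeneous minimizers $u_j$ with pairwise distinct degrees $\beta_j\to\beta$, normalized by $\sup_{B_8}s_j=1$. By Lemma \ref{lem:compact} a subsequence converges to a homogeneous minimizer $u$ of degree $\beta$. It is nonzero by \eqref{local}, since $\sup_{B_1}s_j\ge8^{-N_*}$. Near $\Sp^2$ the $U_j$ are uniformly H\"older continuous harmonic maps with values in a compact subset of the smooth manifold $\R^3\setminus\{0\}$, with the metric defined by $e_{m_*}$. Hence $\omega_j\to\omega$ smoothly.

The functional $J_\beta$ is elliptic and has a real analytic integrand. Simon's inequality \cite[Theorem 3]{Si83} provides $\alpha\in(0,\frac12)$ and $C$ such that
\[
|J_\beta(\omega')-J_\beta(\omega)|^{1-\alpha}\le C\|J_\beta'(\omega')\|_{L^2(\Sp^2)}
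\]
for all $\omega'$ in a $C^3$ neighborhood of the critical point $\omega$. Here $J_\beta'$ is the Euler--Lagrange operator. Since $J_{\beta_j}(\omega_j)=0$ and $J'_{\beta_j}(\omega_j)=0$, we have $|J_\beta(\omega_j)|\ge C^{-1}|\beta_j-\beta|$ and $\|J_\beta'(\omega_j)\|_{L^2}\le C|\beta_j-\beta|$. This forces $\beta_j=\beta$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
We consider small pairs $(x,r)$ with $Lr^2\le\eps$, and decrease $\eps$ finitely many times. If an assertion about such pairs fails for every $\eps$, the rescalings of the counterexamples form an approximating sequence.

\textit{Step 1 (Doubling):}
Let $(u_j)$ be an approximating sequence with limit $u$, and let $y_j\to y$ with $|y_j|\le1$. By \eqref{local} and Lemma \ref{lem:oneharnack},
\[
\limsup_{j\to\infty}M_j(0,1)\le Ca(0,2)\le C_1M(y,\tfrac14)\le C_1\liminf_{j\to\infty}M_j(y_j,\tfrac14),
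\]
where $C_1=C_1(m_*)$. Hence \eqref{harnack} holds with $\eta=\eta_0(C_1)$ if $\eps$ is small, and so does \eqref{doubling}. From now on the limits of our approximating sequences are therefore nonzero, and their frequencies at radii $1$ and $\frac14$ converge. In particular $N(x,r)\le N_*+1$ for small $\eps$.

\textit{Step 2 (Defects make the frequency drop):}
There is $\tau>0$ such that, for small $\eps$,
\begin{equation}\label{drop}
\Sigma\cap\{y:r/4\le|y-x|\le r\}\ne\emptyset\quad\Longrightarrow\quad N(x,r/4)\le N(x,r)-\tau .
\end{equation}
Otherwise we obtain a nonzero limit with $N(0,\frac14)\ge N(0,1)$. By Theorem \ref{thm:known} it is homogeneous, and by Lemma \ref{lem:compact} it vanishes at a point other than the origin. It then vanishes on a ray, which contradicts Theorem \ref{thm:known}.

\textit{Step 3 (Levels that cannot be crossed upwards):}
By Lemma \ref{lem:finite} there is a finite set $\mathcal C\subset(0,\infty)\setminus\mathcal F$ that meets every open subinterval of $[0,N_*+1]$ of length $\tau$. For small $\eps$ and every $\beta\in\mathcal C$,
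\begin{equation}\label{barrier}
N(x,r)\le\beta\quad\Longrightarrow\quad N(x,r/4)\le\beta .
\end{equation}
Otherwise we obtain a nonzero limit with $N(0,1)\le\beta\le N(0,\frac14)$. It is homogeneous of degree $\beta$, although $\beta\notin\mathcal F$.

\textit{Step 4 (Conclusion):}
Fix $x\in\Omega$ and let $r_k\coloneqq4^{-k}r_0$ with $r_0$ small enough. If $\Sigma$ meets the annulus $\{r_{k+1}\le|y-x|\le r_k\}$, then by \eqref{drop} some $\beta\in\mathcal C$ satisfies $N(x,r_{k+1})<\beta<N(x,r_k)$. By \eqref{barrier} each $\beta$ occurs for at most one $k$. Thus $\Sigma$ meets only finitely many annuli, and $x$ is not an accumulation point of $\Sigma$.
\end{proof}

\subsection{Unoriented directors}

In this subsection all fields are unoriented and $\Lambda\le\Lambda_0$. Constants may depend on $\Lambda_0$ but not on $m$. On curves and surfaces, $e_m$ is formed with tangential derivatives. The following lemma is proved in Appendix \ref{app}.

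\begin{lemma}[Interpolation to a constant director]\label{lem:interpolation}
Let $u=(s,n)$ be an unoriented field on $\Sp^2$ with $s\le1$, and let $0<h<1$. There is an unoriented field $\tilde u$ on $\Sp^2\times[0,h]$ with $\tilde s\le1$, $\tilde u(\cdot,0)=u$ and $\tilde u(\cdot,h)=(s,\mathbf e_3)$, such that
\[
\int_{\Sp^2\times[0,h]}e_m(\tilde u)\le Ch\int_{\Sp^2}e_m(u)+\frac{Cm}h ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{lemma}[Harmonic approximation]\label{lem:harmonic}
Let $u_j$ be rescalings of minimizers with parameters $m_j\ge1$ and $\Lambda_j\le\Lambda_0$. Let $\delta_j>0$ satisfy
\[
\int_{B_4}e_{m_j}(u_j)\le m_j^2\delta_j^2,\qquad m_j\delta_j^2\to\infty .
\]
Then a subsequence of $v_j\coloneqq\delta_j^{-1}(s_j-\fint_{B_4}s_j)$ converges weakly in $H^1(B_4)$ to a function $v$ that is harmonic in $B_3$, and
\begin{equation}\label{energyconv}
\lim_{j\to\infty}\frac1{m_j^2\delta_j^2}\int_{B_r}e_{m_j}(u_j)=\int_{B_r}|\nabla v|^2\qquad\text{for }0<r\le3 .
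\end{equation}
\end{lemma}

\begin{proof}
The $v_j$ are bounded in $H^1(B_4)$. By Fatou's lemma there are $R\in(3,4)$ and a subsequence along which $v_j\rightharpoonup v$ and $\int_{\partial B_R}e_{m_j}(u_j)\le Cm_j^2\delta_j^2$. Then $v_j\to v$ in $H^{1/2}(\partial B_R)$. Let $\hat s_j$ and $\hat v$ be the harmonic functions in $B_R$ with boundary values $s_j$ and $v$. We have $0\le\hat s_j\le1$ and $\delta_j^{-1}\nabla\hat s_j\to\nabla\hat v$ in $L^2(B_R)$.

We may assume that $k_{5,j}/m_j^2\to\alpha_5$ and $k_{6,j}/m_j^2\to\alpha_6$. Then $\min\{\alpha_5,\alpha_5+\alpha_6\}=1$. Choose a measurable unit vector field orthogonal to $\nabla\hat v$ if $\alpha_6\ge0$, and parallel to $\nabla\hat v$ if $\alpha_6<0$. Approximate its spherical angles a.e.\ by functions in $C_c^\infty(B_R)$. For any $h\in(0,1)$ this gives a smooth $\nu\colon B_R\to\Sp^2$, equal to $\mathbf e_3$ near $\partial B_R$, with
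\[
\int_{B_R}\alpha_5|\nabla\hat v|^2+\alpha_6(\nu\cdot\nabla\hat v)^2\le\int_{B_R}|\nabla\hat v|^2+h .
\]
We shrink $(\hat s_j,\nu)$ from $B_R$ to $B_{R-h}$, which does not increase its energy, and join it to $u_j$ in $B_R\setminus B_{R-h}$ by Lemma \ref{lem:interpolation}. From \eqref{almost} and \eqref{squeeze} we get
\[
\frac1{m_j^2\delta_j^2}\int_{B_R}e_{m_j}(u_j)\le\int_{B_R}|\nabla\hat v|^2+Ch+\frac C{hm_j\delta_j^2}+\frac{C(1+\|\nabla\nu\|_{L^2}^2)}{m_j^2\delta_j^2}+o(1).
\]
Let $j\to\infty$ and then $h\to0$. The upper limit of the left-hand side is at most $\int_{B_R}|\nabla\hat v|^2$. On the other hand $e_{m_j}(u_j)\ge m_j^2\delta_j^2|\nabla v_j|^2$. Lower semicontinuity on $B_R$ gives $v=\hat v$ there. Lower semicontinuity on $B_r$ and on $B_R\setminus B_r$ then gives \eqref{energyconv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Let $\theta\in(0,\frac14]$; it will be fixed in Step 4. Constants denoted by $C$, $C_1$, $C_2$ are independent of $\theta$, while $C_\theta$ may depend on it.

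\textit{Step 1 (Harnack inequality):}
There is $C_1$ such that, given $\theta$ and $\eta>0$, for all large $m$
\begin{equation}\label{harnacktheta}
M(x,r)\le C_1M(y,\theta r)+\eta M(x,8r)
\end{equation}
whenever $(x,r)$ is small and $|y-x|\le r$. Indeed, consider rescalings $u_j$ with $m_j\to\infty$ and points $y_j\to y$ with $|y_j|\le1$. By \eqref{local}, Lemma \ref{lem:harmonic} applies with a constant sequence $\delta_j$. So a subsequence of $s_j$ converges in $L^2(B_3)$ to a nonnegative harmonic function $s_\infty$. By \eqref{local} and the classical Harnack inequality,
\[
\limsup_{j\to\infty}M_j(0,1)\le C\sup_{B_2}s_\infty\le C_1s_\infty(y)\le C_1\liminf_{j\to\infty}M_j(y_j,\theta).
\]
This proves \eqref{harnacktheta} by contradiction. Choose $\eta\coloneqq\min\{\eta_0,1/(2C_2)\}$, with $\eta_0$ and $C_2$ from Lemma \ref{lem:doubling}. Then \eqref{doubling} holds, and \eqref{harnacktheta} gives
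\begin{equation}\label{slow}
M(x,r)\le2C_1M(x,\theta r).
\end{equation}
From now on $x$ is fixed and is dropped from the notation.

\textit{Step 2 (Decay of the energy):}
Let $E(r)\coloneqq m^{-2}r^{-1}\int_{B_r(x)}e_m(u)$. For small pairs we claim that
\begin{equation}\label{Edecay}
E(\theta r)\le C\theta^2E(r)+\frac{C_\theta}mM(r)^2 .
\end{equation}
By \eqref{doubling} it suffices to prove this with $M(2r)$ in place of $M(r)$. Suppose that this inequality fails with $C_\theta=j$ for every $j$. Let $u_j$ be the corresponding rescalings $u_{x,r/4}$ and let $\delta_j^2\coloneqq m_j^{-2}\int_{B_4}e_{m_j}(u_j)$. Since $E(r)\ge\theta E(\theta r)$, we have $m_j\delta_j^2\ge4\theta j$. By Lemma \ref{lem:harmonic}, the ratios $E(\theta r)/E(r)$ converge along a subsequence to $\theta^{-1}\int_{B_{4\theta}}|\nabla v|^2$, where $v$ is harmonic in $B_3$ and $\int_{B_3}|\nabla v|^2\le1$. This limit is at most $(4/3)^3\theta^2$, which is a contradiction if $C=3$.

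\textit{Step 3 (Decay of the oscillation):}
Let $\omega(r)\coloneqq\fint_{B_r(x)}|s^2-a(r)^2|$. Let $H\in s^2+H^1_0(B_r(x))$ solve $\diver(A\nabla H)=0$, and let $\zeta\in H^1_0(B_r(x))$ solve $-\diver(A\nabla\zeta)=m^2\operatorname{sign}(H-s^2)$. The eigenvalues of $m^{-2}A$ lie in $[1,\Lambda_0]$. By the maximum estimate and the De Giorgi--Nash theorem \cite[Chapter 8]{GT}, there is $\gamma=\gamma(\Lambda_0)\in(0,1)$ such that
\[
|\zeta|\le Cr^2,\qquad\osc_{B_{\theta r}(x)}H\le C\theta^\gamma\fint_{B_r(x)}|H-a(r)^2| .
\]
Since $\zeta$ is bounded, it can be used as a test function in \eqref{equation}. This gives
\[
m^2\int_{B_r(x)}|H-s^2|=\int_{B_r(x)}\big(2X(u)+s\psi'(s)\big)\zeta ,
\]
and hence $\fint_{B_r(x)}|H-s^2|\le C(E(r)+M(r)^2/m)$. We conclude that
\begin{equation}\label{oscdecay}
\omega(\theta r)\le C\theta^\gamma\omega(r)+C_\theta\Big(E(r)+\frac{M(r)^2}m\Big).
\end{equation}

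\textit{Step 4 (Order of vanishing):}
Fix $\theta$ such that $4C_1^2C\theta^\gamma\le\frac12$ for the constants $C$ in \eqref{Edecay} and \eqref{oscdecay}. It depends only on $\Lambda_0$. Let $(x,r_0)$ be small and set $r_k\coloneqq\theta^kr_0$, $E_k\coloneqq E(r_k)/M(r_k)^2$ and $\omega_k\coloneqq\omega(r_k)/M(r_k)^2$. By \eqref{slow},
\[
E_{k+1}\le\tfrac12E_k+\frac{C_\theta}m,\qquad\omega_{k+1}\le\tfrac12\omega_k+C_\theta\Big(E_k+\frac1m\Big).
\]
Thus $\omega_k\le C_\theta/m$ for all large $k$. Using \eqref{doubling} we obtain, for these $k$,
\[
|a(r_{k+1})^2-a(r_k)^2|\le\theta^{-3}\omega(r_k)\le\frac{C_\theta}m\,a(r_k)^2 .
\]
If $m\ge2C_\theta$, this implies $\liminf_kr_k^{-C_0/m}a(r_k)>0$ for some $C_0=C_0(\Lambda_0)$. Since $a(r)\ge\theta^{3/2}a(r_{k+1})$ for $r_{k+1}\le r\le r_k$, the first assertion in \eqref{order} follows.

\textit{Step 5 (Dimension):}
We may assume $m_0>C_0$. Let $C_0/m<\beta<1$. As $|\nabla s|^2\in L^1_{\rm loc}$, we have $\int_{B_r(x)}|\nabla s|^2=o(r^{1+2\beta})$ for $\mathcal H^{1+2\beta}$-a.e.\ $x$ \cite[Section 2.4.3]{EG}. At such a point, Poincar\'e's inequality and a summation over dyadic radii give $a(x,r)=\ell+O(r^\beta)$ for some $\ell\ge0$. Step 4 excludes $\ell=0$, so $x\notin\Sigma$. Hence $\mathcal H^{1+2\beta}(\Sigma)=0$ for every such $\beta$.
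\end{proof}

\section*{Appendix}
\appendix
\section{Proof of the interpolation lemma}\label{app}

We use the extension theorem of Hardt, Kinderlehrer and Lin \cite[Appendix]{HKL88} in the following form. Every $H^1$ map $\gamma$ from the boundary of a fixed rectangle into $\Sp^2$ has an $\Sp^2$-valued $H^1$ extension with Dirichlet energy at most $C\int|\gamma'|^2$. All constants below are absolute.

\begin{proof}[Proof of Lemma \ref{lem:interpolation}]
\textit{Step 1 (The grid):}
Project a subdivision of the boundary of a cube radially onto $\Sp^2$. This divides $\Sp^2$ into at most $Ch^{-2}$ cells, which are uniformly bi-Lipschitz to squares of side $h$. By averaging over rotations of the grid, as in \cite{Lu}, we may assume that $Q$ is of class $H^1$ on the union of the edges, that this restriction is its trace from each cell, and that
\begin{equation}\label{edges}
\sum_IE_I\le C\int_{\Sp^2}e_m(u),\qquad E_I\coloneqq h\int_Ie_m(u),
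\end{equation}
where $I$ runs over the edges. On $\Sp^2\times\{0,h\}$ the field $\tilde u$ is prescribed. On the segment above a vertex $z$ we let $\tilde s=s(z)$, and we move the director from $\pm n(z)$ to $\pm\mathbf e_3$ at constant speed along a shortest geodesic of $\RP^2$.

\textit{Step 2 (Extension above an edge):}
Fix an edge $I$ and let $\sigma\coloneqq\max_Is\le1$. After a dilation and a bi-Lipschitz map, $I\times[0,h]$ becomes the unit disk, with polar coordinates $(\varrho,\vartheta)$. The boundary loop $(s(\vartheta),n(\vartheta))$ has energy at most $C(E_I+\sigma^2)$. Its scalar part takes the same values as $s$ on $I$ and satisfies $m^2\int|s'|^2\le CE_I$. We construct an extension with energy at most $C(E_I+m)$.

Suppose first that $\min_Is\le\sigma/2$. Then $m^2\sigma^2\le CE_I$. The extension $(\varrho s(\vartheta),n(\vartheta))$ has energy at most $C(E_I+m^2\sigma^2)\le CE_I$.

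Suppose now that $\min_Is>\sigma/2$. The director lifts to a path $n\in H^1([0,2\pi];\Sp^2)$ with $n(2\pi)=\pm n(0)$ and $\sigma^2\int|n'|^2\le C(E_I+\sigma^2)$. Let $n_*\colon[0,2\pi]\to\Sp^2$ be a shortest geodesic with the same endpoints and constant speed, so that $|n_*'|\le\frac12$. On the boundary of the rectangle $[\frac12,1]\times[0,2\pi]$ we prescribe $n$ for $\varrho=1$, $n_*$ for $\varrho=\frac12$, and the constants $n(0)$ and $n(2\pi)$ on the two other sides. We extend these data by the theorem quoted above. On the annulus, the resulting vector field at most changes sign across $\{\vartheta=0\}$, so it defines an unoriented director of class $H^1$. We let $\tilde s$ interpolate linearly in $\varrho$ between $s(\vartheta)$ and $\sigma$. Since $|s-\sigma|^2\le C\int|s'|^2$, the energy in the annulus is at most $C(E_I+\sigma^2)$. In the inner disk we set $\tilde u\coloneqq(\sigma(2\varrho)^{1/m},n_*(\vartheta))$. Its energy is at most
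\[
2\pi\sigma^2\int_0^{1/2}\frac54\,(2\varrho)^{2/m}\,\frac{\mathrm d\varrho}\varrho=\frac{5\pi}4m\sigma^2\le Cm .
\]

\textit{Step 3 (Extension above a cell):}
For each cell $Z$ the field $\tilde u$ is now defined and of class $H^1$ on the boundary of $Z\times[0,h]$. This set is uniformly bi-Lipschitz to a three-dimensional ball of radius $h$. We extend $\tilde u$ homogeneously of degree zero, which multiplies the boundary energy by at most $Ch$. None of the extensions increases the maximum of $\tilde s$. The field $(s,\mathbf e_3)$ has no more energy than $u$, and there are at most $Ch^{-2}$ edges. Summing over the cells and using \eqref{edges}, we obtain
\[
\int_{\Sp^2\times[0,h]}e_m(\tilde u)\le Ch\Big(\int_{\Sp^2}e_m(u)+\sum_I(E_I+m)\Big)\le Ch\int_{\Sp^2}e_m(u)+\frac{Cm}h .\qedhere
\]
\end{proof}

\end{document}
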